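\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\trdeg}{tr.deg}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\ft{\mathfrak{t}}
\def\hg{\hat{\mathfrak{g}}}
\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\bk{\mathbf{k}}

\begin{document}

\begin{center}
{\bf \LARGE Loop groups, Words and\\[4pt] Algebraically integrable systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
{\large\bf Abstract}
\end{center}
\begin{quotation}
\noindent
Fock and Marshakov attached integrable systems to the cyclically irreducible elements of the coextended double Weyl group of $\widehat{PGL}(N)$. We remove the restrictions both on the group and on the element. For a loop group of any affine type, twisted or not, and for any word, reduced or not, the Ad-invariant functions on the corresponding phase space extend to a maximal Poisson commuting family of rational functions. The same holds on each symplectic leaf. These systems are algebraically integrable: their generic level sets are birational to commutative algebraic groups, on which all the flows are linear. All of them are degenerations of systems on large double Bruhat cells. The additional integrals cannot in general be polynomial in the matrix entries.
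\end{quotation}

\tableofcontents

\section{Introduction}

The purpose of this paper is to extend the integrable systems of V.~Fock and A.~Marshakov \cite{FM} to all double Bruhat cells of all loop groups. On a general cell there are too few Ad-invariant functions, and further integrals of motion have to be found. We obtain them by placing the cell on the boundary of a much larger one, where nothing is missing, and following the integrable system to this boundary.

\subsection{Ad-invariant functions on double Bruhat cells}

A word in the generators of the double affine Weyl group, followed by a diagram automorphism $\Lambda$, defines a torus with a log-constant Poisson bracket and a loop $g(z)$ depending on a point of this torus. The coefficients of the characters of $g(z)$, which we call \emph{spectral invariants}, Poisson commute. The main result of \cite{FM} concerns the group $\widehat{PGL}(N)$ and cyclically irreducible words. It identifies the spectral invariants with the dimer Hamiltonians of A.~Goncharov and R.~Kenyon \cite{GK}, and so obtains integrable systems whose flows are linear on Jacobians. For the other untwisted affine types, H.~Williams \cite{W} proved integrability on the cells of pairs of Coxeter elements. Related systems for general groups, with elliptic and rational spectral parameter, are studied in \cite{HM,EP}.

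Outside type $A$ even cyclic irreducibility does not make the spectral invariants sufficient. In sect.~\ref{ss:sp4} we meet a cyclically irreducible word with an eight-dimensional phase space and only two of them. This shortage is familiar in finite dimensions. For the Toda flows on generic coadjoint orbits, the missing rational integrals were found by P.~Deift, L.-C.~Li, T.~Nanda and C.~Tomei \cite{DLNT} for $\mathfrak{sl}(N)$, and by M.~Gekhtman and M.~Shapiro \cite{GS} for all simple Lie algebras. On simple Poisson-Lie groups, the Coxeter cells were treated in \cite{HKKR} and the generic leaves of $SL(N)$ in \cite{Li}. N.~Reshetikhin \cite{R} proved degenerate integrability, with noncommuting integrals, on all leaves. Integrable systems of another kind, made of minors rather than characters, were constructed in \cite{KZ}.

\subsection{Arbitrary words}

Our main result, Theorem~\ref{th:main} of sect.~\ref{s:main}, states that \emph{for every affine type and every word, the spectral invariants belong to an algebraically integrable system on the phase space, and also to one on each of its symplectic leaves}. Thus there are enough commuting rational integrals. Moreover, the generic level set is birational to a commutative algebraic group, and the flows of all the integrals, including the additional ones, are translations on it. It follows that the Ad-invariant functions are Liouville integrable on every symplectic leaf of every loop group (Corollary~\ref{co:leaves}).

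The additional integrals depend on choices and may have poles. We show in sect.~\ref{ss:poles} that in general they cannot be polynomials in the entries of $g$. We do not know whether they can always be chosen regular on the cell, as the Hamiltonians of \cite{FM} are.

\subsection{Degeneration}

The proof has two parts. In sect.~\ref{s:tori} we show that an algebraically integrable system on a Poisson torus induces one on the quotient by a one-dimensional subtorus. Its integrals are the leading terms of \emph{all} rational functions of the old integrals that have order zero, together with the new Casimir functions. Erasing a letter of a word is a quotient of this kind. Limits of commutative subalgebras go back to E.~Vinberg \cite{V}, and leading terms were used to build integrable systems from cluster structures in \cite{LLL}. Adding Casimir functions along a chain is the method of A.~Thimm \cite{T}. The additional point here is that the limit preserves the rational dependence of the flows on the initial data.

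It remains to find enough words to start from. Proper parabolic subgroups of an affine Weyl group are finite, so every word is a subword of a reduced word for a pair of large regular translations. For such pairs we prove in sect.~\ref{s:long} that the spectral invariants alone form an algebraically integrable system. Their flows are computed by the factorisation method \cite{RS,STS}. Neither part relies on the integrability theorems of \cite{FM,GK}.

\section{Loop groups and words}\label{s:loop}

\subsection{Realisation of the loop group}

Fix an affine Cartan matrix with the set of nodes $\Pi$, and let $\bar\Pi$ be a second copy of $\Pi$. We use the principal realisation \cite[Ch.~8]{Kac}, which treats all affine types alike. There are a simple complex Lie algebra $\g$, an automorphism $\theta$ of finite order $m$, and generators $e_i,e_{\bar i}$ of $\g$, $i\in\Pi$, with the following property. The fixed subalgebra $\hg\subset\g[z,z^{-1}]$ of
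$$\Theta:\xi(z)\mapsto\theta\,\xi(e^{-2\pi\sqrt{-1}/m}z)$$
is the derived Kac-Moody algebra modulo its centre, and $\hat e_i=ze_i$, $\hat e_{\bar i}=z^{-1}e_{\bar i}$ are its Chevalley generators. The constant part $\h$ of $\hg$ is the fixed part of a Cartan subalgebra $\ft\subset\g$ under a diagram automorphism $\sigma$, trivial for the untwisted types. In particular, $\h$ contains regular elements of $\g$.

Let $(\,,)$ be the Killing form, and let $\langle\xi,\eta\rangle$ be the constant term of $(\xi(z),\eta(z))$. We identify $\h^*$ with $\h$ and denote by $\alpha_i\in\h$ the weight of $e_i$. Averaging over the powers of $\Theta$ gives the orthogonal projection $\pr:\g[z,z^{-1}]\to\hg$. The projections onto positive, zero and negative powers of $z$ are denoted by $P_+,P_0,P_-$.

Let $G$ be any connected group with Lie algebra $\g$, regarded as a group of matrices, and let $H\subset T$ be the tori of $\h\subset\ft$. The loop group $\hat G\subset G(\C[z,z^{-1}])$ is generated by the elements $E_i(t)=\exp(t\hat e_i)$, $i\in\Pi\cup\bar\Pi$. It is a quotient of the minimal Kac-Moody group by a subgroup of its torus, so it has two opposite Tits systems \cite{PK,Tits}. Their Weyl group $\widehat W$ has generators $s_i$, and $\dot w\in\hat G$ denotes a representative of $w\in\widehat W$. We use the following standard facts, which hold over any field containing $\C$.
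\begin{itemize}
\item The elements of the Borel subgroups $B_+$ and $B_-$ are polynomials in $z$ and in $z^{-1}$ respectively, with constant term in $H$.
\item For $i\in\Pi$ and $t\ne0$ we have $E_i(t)\in B_+\cap B_-\dot s_iB_-$ and $E_{\bar i}(t)\in B_-\cap B_+\dot s_iB_+$.
\item Double cosets multiply along reduced words. A gallery of reduced type in $\hat G/B_\pm$ is determined by its type and its ends.
\end{itemize}

Fix also a constant element $\Lambda\in G$ such that $\Ad_\Lambda$ permutes the pairs $(e_i,e_{\bar i})$, for example $\Lambda=1$. It normalises $\hat G$, $B_\pm$ and $H$. For every $g\in\hat G\Lambda$ the operator $\Ad_g$ commutes with $\Theta$, and hence with $\pr$.

\subsection{The Poisson bracket}

For a polynomial $f$ in the coefficients of a loop $g$, define $\nabla f\in\hg$ by $\langle\nabla f,\xi\rangle=df(\xi g)$ for $\xi\in\hg$. Up to a constant factor, the standard $r$-matrix bracket is
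\begin{equation}\label{bracket}
\{f_1,f_2\}=\langle\pi(g)\nabla f_1,\nabla f_2\rangle,\qquad \pi(g)=R-\Ad_gR\Ad_g^{-1},\qquad R=P_+-P_- .
\end{equation}
A \emph{word} is any sequence $\bi=(i_1,\ldots,i_l)$ in $\Pi\cup\bar\Pi$, and a \emph{subword} is any subsequence. To a word we attach the torus $Y_\bi=(\C^\times)^l\times H$ and the loop
\begin{equation}\label{lax}
g=E_{i_1}(t_1)\cdots E_{i_l}(t_l)\,h\Lambda .
\end{equation}
Let $g_k$ be the product of the first $k$ factors. Put $\alpha_{\bar i}=\alpha_i$, and let $\beta_k=\pm\alpha_{i_k}$ be the weight of $e_{i_k}$.

\begin{lemma}\label{le:bracket}
The map \eqref{lax} is Poisson for the following bracket on $Y_\bi$, where $k<j$ and $\gamma,\gamma'$ are characters of $H$:
\begin{equation}\label{logconst}
\{t_k,t_j\}=(\alpha_{i_k},\beta_j)\,t_kt_j,\qquad \{t_k,h^\gamma\}=(\alpha_{i_k},\gamma)\,t_kh^\gamma,\qquad\{h^\gamma,h^{\gamma'}\}=0 .
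\end{equation}
\end{lemma}

\begin{proof}
This is the usual computation, cf.\ \cite{KZ,W}. Write $a\wedge b$ for the operator $\xi\mapsto\langle a,\xi\rangle b-\langle b,\xi\rangle a$. The operator $R-(e_i,e_{\bar i})^{-1}\hat e_{\bar i}\wedge\hat e_i$ is zero on $\h+\C\hat e_i+\C\hat e_{\bar i}$ and is $\pm1$ on the nilradicals of the two corresponding parabolic subalgebras. So it commutes with $E_i(t)$ and $E_{\bar i}(t)$. Since $[e_i,e_{\bar i}]=(e_i,e_{\bar i})\alpha_i$, a computation in $\mathfrak{sl}(2)$ gives $\pi(E_j(t))=t\hat e_j\wedge\alpha_j$ for all $j\in\Pi\cup\bar\Pi$. We also have $\pi(h\Lambda)=0$ and $\pi(ab)=\pi(a)+\Ad_a\pi(b)\Ad_a^{-1}$. Therefore
$$\pi(g)=\sum_k\Ad_{g_k}(t_k\hat e_{i_k})\wedge\Ad_{g_k}\alpha_{i_k}.$$
In the right trivialisation, the first vector of the $k$-th term is the image of $t_k\partial/\partial t_k$. The second corresponds to inserting $\exp(s\alpha_{i_k})$ after the $k$-th factor. Moving this element to the right multiplies $t_j$ by $e^{s(\alpha_{i_k},\beta_j)}$ for $j>k$, and multiplies $h^\gamma$ by $e^{s(\alpha_{i_k},\gamma)}$.
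\end{proof}

Observe that erasing a letter does not change the brackets \eqref{logconst} between the remaining variables.

\subsection{Spectral invariants and phase spaces}

A \emph{spectral invariant} is the coefficient $f$ of some $z^k$ in $\chi(g(z))$, where $\chi$ is a regular class function on $G$. Define $\chi':G\to\g$ by $(\chi'(a),\xi)=d\chi(\xi a)$. This map is equivariant under conjugation, and
\begin{equation}\label{grad}
\nabla f=\pr\big(z^{-k}\chi'(g(z))\big).
\end{equation}
Hence $\nabla f$ commutes with $g$, and for spectral invariants $f,f_1$ we obtain the Lax equations
\begin{equation}\label{laxeq}
\{f,g\}=[R\nabla f,g],\qquad\{f,\nabla f_1\}=[R\nabla f,\nabla f_1].
\end{equation}
In particular the spectral invariants commute. A rational function on $Y_\bi$ which is algebraic over the spectral invariants will be called a \emph{spectral function}.

The group $H$ acts on $Y_\bi$ through conjugation of $g$, and $\C^\times$ acts through rescaling of $z$. Both act by translations of the torus, so they preserve the bracket. Put $\hat H=H\times\C^\times$ and $H_2=\{a\in H\mid a^2=1\}$. The \emph{phase spaces} of the word are the three Poisson tori
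\begin{equation}\label{phase}
Y_\bi/\hat H,\qquad Y_\bi/H,\qquad Y_\bi/H_2 .
\end{equation}
The first is the one used in \cite{FM}, see sect.~\ref{ss:pgl}. The last is a finite quotient of $Y_\bi$, and will give us access to the leaves of the loop group itself.

\section{Integrable systems on Poisson tori}\label{s:tori}

\subsection{Complete fields and rational flows}

Let $M$ be a lattice with a skew form $\omega:M\times M\to\mathbb Q$ of rank $2d$. Let $K=\C(M)$ be the function field of the torus with characters $x^a$, $a\in M$, and bracket $\{x^a,x^b\}=\omega(a,b)x^{a+b}$. The phase spaces \eqref{phase} are of this form. The symplectic leaves are the level sets of the \emph{Casimir monomials} $x^c$, $c\in\ker\omega$. They are again tori of this form.

All subfields are assumed to contain $\C$. A Poisson commutative subfield $F\subset K$ satisfies $\trdeg(K/F)\ge d$, because the differentials of its elements span an isotropic subspace. We call $F$ \emph{complete} if $\trdeg(K/F)=d$. This is Liouville integrability with rational integrals. If $F$ is complete, then its algebraic closure in $K$ is complete as well, and consists of all elements commuting with $F$.

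The \emph{flow} of $f\in K$ is the homomorphism $\varphi_f=\exp(s\{f,\cdot\}):K\to K[[s]]$. Suppose that $f$ commutes with $F$. We say that its flow is \emph{rational over $F$} if $\varphi_f(K)$ lies in the subfield $K\cdot F((s))$ of $K((s))$ generated by $K$ and $F((s))$. It is enough to check this on generators of $K$. Equivalently, for each $x\in K$ there is a finite-dimensional $F$-subspace $U\subset K$ and a relation
\begin{equation}\label{QP}
Q\,\varphi_f(x)=P,\qquad P,Q\in U[[s]],\quad Q\ne0 .
\end{equation}
In other words, on a generic level set the solution at time $s$ is a rational function of the initial point.

An \emph{algebraically integrable system} is a complete subfield $F$, algebraically closed in $K$, such that the flows of all its elements are rational over $F$. The name is justified by the following consequence of differential Galois theory, which we derive in the Appendix.

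\begin{proposition}\label{pr:group}
Let $F\subset K$ be an algebraically integrable system. Over an algebraic closure of $F$, the generic level set of $F$ is birational to a connected commutative algebraic group, in such a way that the Hamiltonian vector fields of all elements of $F$ become translation invariant.
\end{proposition}

\begin{lemma}\label{le:gen}
Let a Poisson commutative field $F$ be algebraic over the subfield generated by some of its elements $f_j$. If the flows of the $f_j$ are rational over $F$, then so are the flows of all elements of $F$.
\end{lemma}

\begin{proof}
For $f\in F$, the derivation $\{f,\cdot\}$ is a finite sum of commuting derivations $c_j\{f_j,\cdot\}$ with $c_j\in F^\times$. The flow of $f_j$ extends to an automorphism of $K((s))$ which fixes $F((s))$, and so maps $K\cdot F((s))$ into itself. This property survives the substitution $s\mapsto c_js$ and composition.
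\end{proof}

\subsection{Passing to a sublattice}

Let $M=M_0\oplus\Z e$, $K_0=\C(M_0)$ and $t=x^e$, so that $K=K_0(t)\subset K_0((t))$. For $f\ne0$, denote by $\val f$ its order in $t$ and by $\ini f\in K_0t^{\val f}$ its leading term. The bracket is homogeneous:
\begin{equation}\label{homog}
\{K_0t^a,K_0t^b\}\subset K_0t^{a+b}.
\end{equation}
So the leading terms of commuting elements commute. For a subfield $F\subset K$, let $F_0\subset K_0$ be the field of the values at $t=0$ of those elements of $F$ which have no pole there.

\begin{proposition}\label{pr:down}
Let $F$ be an algebraically integrable system in $K$. Let $F'$ be the algebraic closure in $K_0$ of the field generated by $F_0$ and the Casimir monomials of $K_0$. Then $F'$ is an algebraically integrable system in $K_0$.
\end{proposition}

\begin{proof}
The field $F'$ is Poisson commutative by \eqref{homog}.

\emph{Completeness.} Elements $x_1,\ldots,x_k\in K_0$ which are algebraically independent over $F_0$ are also independent over $F$. Indeed, one can divide a relation by its coefficient of least order and put $t=0$. Hence $\trdeg(K_0/F_0)\le d$. The rank of $\omega$ on $M_0$ is $2d$ or $2d-2$, and in the first case we are done.

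Let the rank be $2d-2$. If $\val$ vanishes on $F^\times$, then every nonzero polynomial in $x_1,\ldots,x_k$ over $F$ has order zero. So $x_1,\ldots,x_k,t$ are independent over $F$, and $\trdeg(K_0/F_0)\le d-1$ as required.

Otherwise take $f\in F$ with $\val f\ne0$. The kernel of $\omega|_{M_0}$ has larger rank than $\ker\omega$, so it contains a vector $c$ with $\omega(c,e)\ne0$. The element $\ini f$ commutes with $F_0$, and thus with everything algebraic over $F_0$. But
$$\{x^c,\ini f\}=\omega(c,e)\,(\val f)\,x^c\ini f\ne0 .$$
So the Casimir monomial $x^c$ of $K_0$ is transcendental over $F_0$, and $\trdeg(K_0/F')\le d-1$.

\emph{Rationality of the flows.} Casimir monomials have trivial flows. By Lemma~\ref{le:gen} it suffices to treat $f_0=\ini f$, where $f\in F$ and $\val f=0$. Take $x\in K_0$. By \eqref{homog}, the series $X=\varphi_f(x)$ has coefficients in $K_0[[t]]$, and its value at $t=0$ is $X_0=\varphi_{f_0}(x)$. We have a relation $QX=P$ as in \eqref{QP}, and may assume $Q(0)\ne0$. One cannot simply put $t=0$ in it, because the coefficients of $Q$ may have poles of unbounded order. We count dimensions instead.

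Let $\hat F$ be the closure of $F$ in $K_0((t))$, and replace $U$ by $\hat FU$. For a finite-dimensional $\hat F$-subspace $W\subset K_0((t))^N$, let $W_b\subset K_0^N$ be the $F_0$-space of the coefficients of $t^b$ in the vectors of $W\cap t^bK_0[[t]]^N$. Put $I=\{0,\ldots,p-1\}$ if $\val F^\times=p\Z$ with $p>0$, and $I=\Z$ if $\val F^\times=0$. Then
\begin{equation}\label{dimgr}
\dim_{\hat F}W=\sum_{b\in I}\dim_{F_0}W_b .
\end{equation}
In the first case this holds because $W\cap K_0[[t]]^N$ is a free module of rank $\dim W$ over the complete valuation ring of $\hat F$, and the $W_b$ are the graded pieces of its reduction. In the second case the $W_b$ are the graded pieces of $W$ itself.

By \eqref{dimgr}, at most $r=\dim_{\hat F} U$ of the spaces $U_b$, $b\in I$, are nonzero, and their sum $V\subset K_0$ is finite-dimensional over $F_0$. Consider the $F_0[[s]]$-linear map
$$\Phi:V[[s]]\to(K_0/V)[[s]],\qquad Q'\mapsto Q'X_0 .$$
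For $N>0$, let $W$ be the space of those $Q'\in U[s]/(s^N)$ for which $Q'X\in U[s]/(s^N)$. It contains $Q,sQ,\ldots,s^{N-1}Q$, so $\dim W\ge N$. Since $W_b=0$ whenever $U_b=0$, some $W_b$ with $b\in I$ has dimension at least $N/r$. Taking the coefficient of $t^b$ in $Q'X$ shows that $W_b$ lies in the kernel of $\Phi$ modulo $s^N$. Thus these kernels have unbounded dimension as $N$ grows.

Suppose that $\Phi$ is injective. Composing it with $\dim V$ suitable linear functionals on $K_0/V$, we get a square matrix over $F_0[[s]]$ with nonzero determinant. The order of this determinant bounds the dimension of the kernel modulo every $s^N$, which is a contradiction. So there is a nonzero $Q'\in V[[s]]$ with $Q'X_0\in V[[s]]$. This is the relation \eqref{QP} for $f_0$.
\end{proof}

\subsection{Symplectic leaves and larger lattices}

\begin{lemma}\label{le:leaf}
Let $F\subset K$ be an algebraically integrable system and let $Z$ be any symplectic leaf. There is an algebraically integrable system on $Z$ containing the restrictions of all elements of $F$ which are regular at the generic point of $Z$.
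\end{lemma}

\begin{proof}
Take a primitive vector $e\in\ker\omega$ and write $M=M_0\oplus\Z e$. Let $t_0$ be the value of $t=x^e$ on $Z$. Since $t$ is a Casimir function, $t\mapsto t+t_0$ is a Poisson automorphism of $K_0(t)$. Apply Proposition~\ref{pr:down} to the image of $F$. This gives a system on the torus $t=t_0$ which contains the required restrictions. Repeat until the form is nondegenerate.
\end{proof}

\begin{lemma}\label{le:up}
Let $M_0\subset M$ be a sublattice with torsion-free quotient. A complete subfield of $\C(M_0)$ can be made complete in $\C(M)$ by adjoining monomials.
\end{lemma}

\begin{proof}
By induction we may assume that $M/M_0\simeq\Z$. Let $F$ be the subfield and let $2d_0$ be the rank of $\omega|_{M_0}$, so that $\trdeg(K/F)=d_0+1$. If $d=d_0+1$, there is nothing to add. If $d=d_0$, then $\ker\omega$ has larger rank than the kernel of $\omega|_{M_0}$, so it contains a vector $c\notin M_0$. The field $F(x^c)$ is then complete.
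\end{proof}

\section{Long words}\label{s:long}

\subsection{Construction of long words}

The subgroups $\exp(te_i)$, $i\in\Pi\cup\bar\Pi$, generate $G$. So we can fix a word $\bk$ such that the product of these subgroups along $\bk$ is dense in $G$. The same is then true for every word containing $\bk$ as a subword.

Call a word \emph{long} if it satisfies two conditions.
\begin{enumerate}
\item Its barred letters form a reduced word of some $u\in\widehat W$, and its unbarred letters form a reduced word of some $v\in\widehat W$. Moreover $\dot u\Lambda\in z^\mu T$ and $\dot v\Lambda\in z^\nu T$, where $\mu,\nu$ are regular cocharacters of $T$.
\item It is a concatenation of two words, each containing $\bk$ as a subword.
\end{enumerate}

\begin{lemma}\label{le:long}
Every word $\bi$ is a subword of a long word.
\end{lemma}

\begin{proof}
The element $\Lambda$ normalises $H$, and hence also its centraliser $T$. Its class in the Weyl group $W$ of $G$ preserves $\h$. The commutator of this class with $\sigma$ is an element of $W$ fixing the regular elements of $\h$, so it is trivial. The centraliser of $\sigma$ in $W$ is exactly the group by which $\widehat W$ acts on $\h$. Hence there is $u_0\in\widehat W$ such that $\dot u_0\Lambda$ centralises $H$. This loop takes values in $T$, so it lies in $z^{\mu_0}T$ for some cocharacter $\mu_0$.

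In the same way $\dot\tau\in z^{\mu(\tau)}T$ for every translation $\tau\in\widehat W$. The cocharacter $\mu(\tau)$ is fixed by $\theta$, so it lies in $\h$. If it vanishes, then $\tau$ preserves the positive roots and $\tau=1$. Thus the $\mu(\tau)$ form a lattice of full rank in $\h$, and we can choose $\tau$ with $\mu(\tau)$ regular. For large $n$, the element $u=v=\tau^nu_0$ has the regular cocharacter $\mu_0+n\mu(\tau)$, and its length tends to infinity with $n$.

Proper parabolic subgroups of $\widehat W$ are finite. So there is a number $L$ such that any $L$ consecutive letters of a reduced word include all of $\Pi$. For large $n$, a reduced word of $u$ therefore contains as subwords both the barred and the unbarred part of the concatenation $\bi\bk\bk$. A suitable shuffle of a barred and an unbarred copy of this reduced word contains $\bi\bk\bk$.
\end{proof}

In the rest of this section $\bj$ is a long word and $Y=Y_\bj$.

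\begin{lemma}\label{le:generic}
The map \eqref{lax} is injective on $Y$. For a generic point of $Y$, the element $g(z)\in G$ is regular for every $z\in\C^\times$.
\end{lemma}

\begin{proof}
After removing repetitions, the cosets $g_kB_+$ form a gallery of reduced type from $B_+$ to $g\Lambda^{-1}B_+$. So $g$ determines them. Likewise it determines the cosets $g_kB_-$, and hence $g_kH=g_kB_+\cap g_kB_-$. This gives $t_1,t_2,\ldots$ in turn, and finally $h$.

By the second condition, $Y=Y'\times Y''$ and the map $y\mapsto g(1)$ is the product of two dominant maps $Y'\to G$ and $Y''\to G$. It is a submersion wherever one of the factors is, hence outside a set of codimension at least two. The irregular elements form a closed subset of codimension three in $G$ \cite[Theorem~1.3]{St}. So the points with irregular $g(1)$ have codimension at least two in $Y$. The points for which some $g(z)$ is irregular are obtained from these by rescaling $z$, and so have codimension at least one.
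\end{proof}

Since the characteristic is zero, injectivity has two consequences. The map \eqref{lax} is an immersion at a generic point, and the coefficients of $g$ generate the field $\C(Y)$.

\subsection{Completeness of the spectral invariants}

Apply the Bruhat decomposition to \eqref{lax} over the field $\C(Y)$. The first condition on a long word gives
\begin{equation}\label{bruhat}
g=b_1z^\mu b_2,\qquad b_1,b_2\in G(\C[z]),\quad b_1(0),b_2(0)\in T,
\end{equation}
where $b_1,b_2$ depend rationally on the point of $Y$. There is a similar decomposition with $\nu$ and $z^{-1}$ in place of $\mu$ and $z$. Let $\mathfrak z\subset\g[z,z^{-1}]$ be the fixed subspace of $\Ad_g$.

\begin{lemma}\label{le:local}
Let $g$ have the form \eqref{bruhat} with $\mu$ regular. If $\xi\in\g[z,z^{-1}]$ satisfies $\xi-\Ad_g\xi\in\g[z]+\Ad_g\g[z]$, then $\xi\in\g[z]+\mathfrak z$.
\end{lemma}

\begin{proof}
Write $\xi-p=\Ad_g(\xi-q)$ with $p,q\in\g[z]$. Suppose that $\xi$ has a pole at $0$ with leading term $cz^{-n}$. The elements $\xi_1=\Ad_{b_1}^{-1}(\xi-p)$ and $\xi_2=\Ad_{b_2}(\xi-q)$ have poles of the same order, and their leading coefficients are $T$-conjugate to $c$. Their components along a root $\alpha$ of $\g$ satisfy $\xi_{1,\alpha}=z^{\alpha(\mu)}\xi_{2,\alpha}$. If $c_\alpha\ne0$, both components have order $-n$, which contradicts $\alpha(\mu)\ne0$. Hence $c\in\ft$.

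This applies in particular to $z^{-1}\zeta$ for $\zeta\in\mathfrak z\cap\g[z]$, so that $\zeta(0)\in\ft$. But $\mathfrak z\cap\g[z]$ is a saturated $\C[z]$-submodule of $\g[z]$ of rank at least $\dim\ft$. So the values $\zeta(0)$ fill $\ft$. Subtracting a suitable $z^{-n}\zeta$ from $\xi$ lowers the order of the pole, and the lemma follows by induction.
\end{proof}

\begin{proposition}\label{pr:complete}
For a long word, the spectral invariants generate a complete subfield of $\C(Y/H)$.
\end{proposition}

\begin{proof}
We may assume that $G$ is simply connected. Indeed, passing to the universal cover replaces $Y$ by a finite covering. A power of each irreducible character of the cover descends to $G$, so the new spectral invariants are algebraic over the old ones.

Let $\chi_a$ be the fundamental characters. At a regular element of $G$ their differentials are independent \cite[Theorem~1.5]{St}, so the values of the $\chi_a'$ form a basis of its centraliser in $\g$. Fix a generic point of $Y$. By Lemma~\ref{le:generic}, the operator $1-\Ad_{g(z)}$ has constant rank on $\C^\times$. Its kernel has the basis $\chi_a'(g(z))$, and its image is the orthogonal complement of the kernel. Thus the $\chi'_a(g(z))$ form a basis of $\mathfrak z$ over $\C[z,z^{-1}]$. By \eqref{grad}, the space $\mathfrak z\cap\hg=\pr\mathfrak z$ is spanned by the gradients of the spectral invariants.

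Let $\delta y$ be a tangent vector to $Y$ which annihilates all spectral invariants, and put $\rho=\delta g\,g^{-1}\in\hg$. Then $\rho(z)$ is orthogonal to all $\chi_a'(g(z))$. Since the rank is constant and $\C^\times$ is affine, we have $\rho=\xi-\Ad_g\xi$ for some $\xi\in\g[z,z^{-1}]$. Differentiating \eqref{bruhat} gives $\rho\in\g[z]+\Ad_g\g[z]$, and the same holds with $z^{-1}$ in place of $z$. By Lemma~\ref{le:local}, applied at $0$ and at $\infty$,
$$\delta g=[\xi_+,g]=[\xi_-,g],\qquad\xi_+\in\g[z],\quad\xi_-\in\g[z^{-1}].$$
Applying $\pr$, we may assume that $\xi_\pm\in\hg$. Then $\xi_+-\xi_-\in\mathfrak z\cap\hg$, so it equals $\nabla f$ for a linear combination $f$ of spectral invariants. We have $R\nabla f\equiv\xi_++\xi_-$ modulo $\h$. By \eqref{laxeq}, and since \eqref{lax} is an immersion, $2\delta y$ is the Hamiltonian vector of $f$ modulo the tangent space of the $H$-orbit.

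Now let $L$ be the isotropic subspace of the cotangent space of $Y/H$ spanned by the differentials of the spectral invariants. A covector skew-orthogonal to $L$ vanishes on their Hamiltonian vectors. By what we have just shown, it vanishes on the annihilator of $L$, and so belongs to $L$. Thus $L$ is maximal isotropic.
\end{proof}

\subsection{Solution of the Lax equations}

Let $F$ be the algebraic closure in $\C(Y/H)$ of the field of spectral invariants.

\begin{proposition}\label{pr:flows}
For a long word, the flow of each spectral invariant $f$ is rational over $F$, both on $\C(Y/H)$ and on $\C(Y/H_2)$.
\end{proposition}

\begin{proof}
Put $\tilde K=\C(Y)$ and $E=\tilde K\cdot F((s))$. We work with matrices over $\tilde K[z,z^{-1}][[s]]$. Let $\eta=\nabla f$, $g(s)=\varphi_f(g)$ and $\eta(s)=\varphi_f(\eta)$.

\emph{Factorisation.} Define $n_\pm(s)$, equal to $1$ at $s=0$, by
$$\dot n_-=n_-\,(2P_-+P_0)\eta(s),\qquad\dot n_+=-n_+\,(2P_++P_0)\eta(s).$$
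Since $R\eta=\eta-(2P_-+P_0)\eta$, equations \eqref{laxeq} give $g(s)=n_-^{-1}gn_-$ and $\eta(s)=n_-^{-1}\eta n_-$. Differentiating $n_-n_+^{-1}$, we then find $n_-=e^{2s\eta}n_+$. The series $n_-$ has no positive powers of $z$ and $n_+$ has no negative ones. Their constant terms in $z$ are $h_0$ and $h_0^{-1}$, where $h_0=\exp\int_0^sP_0\eta(s)\,ds$ takes values in $H$.

Replace $n_\pm$ by $n_\pm h_0^{-1}$. We still have $n_-=e^{2s\eta}n_+$, the constant terms are now $1$ and $h_0^{-2}$, and
\begin{equation}\label{solution}
n_-^{-1}gn_-=h_0\,g(s)\,h_0^{-1}.
\end{equation}

\emph{Reduction to linear algebra.} The coefficients of the characteristic polynomial of $\eta(z)$ are $H$-invariant, and by \eqref{laxeq} they commute with all spectral invariants. By Proposition~\ref{pr:complete} they lie in $F[z,z^{-1}]$. So the commutative ring $A=F[z,z^{-1}][\eta]$ is spanned over $F$ by the elements $z^j\eta^k$ with $k$ less than the size of the matrices. Choose $D$ so large that each of these elements either has only negative powers of $z$, or has no powers below $z^{-D}$. We can then solve the equation
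$$a\,e^{2s\eta}=b,\qquad a,b\in1+sA[[s]],$$
order by order in $s$, so that $a-1$ has only negative powers of $z$ and $b$ has no powers below $z^{-D}$. The matrix $c=an_-=bn_+$ is therefore a Laurent polynomial:
$$c=1+c_1z^{-1}+\cdots+c_Dz^{-D}.$$

The product $b^{-1}c=n_+$ has no negative powers of $z$. This condition is a system of linear equations for the entries of $c_1,\ldots,c_D$. Its coefficients lie in $E$, since $b^{-1}\in A[[s]]$. Its solution over $\tilde K((s))$ is unique. Indeed, a nonzero solution of the homogeneous system could be scaled to be regular and nonzero at $s=0$, which is impossible because $b=1$ there. Hence the entries of the $c_k$ lie in $E$.

\emph{Conclusion.} Since $a$ commutes with $g$, the loop \eqref{solution} equals $c^{-1}gc$. So its coefficients lie in $E$. The same holds for $h_0^{-2}$, which is the constant term of $b^{-1}c$. Let $K$ be one of the two fields of the statement and let $x\in K$ be a monomial. Its weight under $H$ has the form $2\gamma$ for a character $\gamma$. Expressing $x$ rationally through the coefficients of $g$, we get $h_0^{2\gamma}\varphi_f(x)\in E$, and hence $\varphi_f(x)\in E$.

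This gives a relation \eqref{QP} with $U\subset\tilde K$. Apply to its coefficients a $K$-linear functional $\tilde K\to K$ which does not annihilate $Q$. The result is a relation \eqref{QP} with $U\subset K$.
\end{proof}

\section{Integrable systems for arbitrary words}\label{s:main}

We can now state and prove the main result.

\begin{theorem}\label{th:main}
Let $\hat G$ be a loop group of any affine type, let $\Lambda$ be as in sect.~\ref{s:loop}, and let $\bi$ be any word. Let $X$ be one of the phase spaces $Y_\bi/\hat H$, $Y_\bi/H$, $Y_\bi/H_2$.
\begin{enumerate}
\item There is an algebraically integrable system on $X$ containing all spectral functions that descend to $X$.
\item On every symplectic leaf $Z\subset X$ there is an algebraically integrable system containing the restrictions of all such functions that are regular at the generic point of $Z$.
\end{enumerate}
In both cases the generic level set is birational to a connected commutative algebraic group, on which the flows of all the integrals are translations.
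\end{theorem}

\begin{proof}
Let $S$ be $H$ or $H_2$. We first show that $Y_\bi/S$ carries an algebraically integrable system containing the spectral invariants.

Suppose that the word is long. For $S=H$ the claim follows from Propositions~\ref{pr:complete} and~\ref{pr:flows} and Lemma~\ref{le:gen}. For $S=H_2$, adjoin monomials to this system by Lemma~\ref{le:up} and take the algebraic closure. The flow of an adjoined monomial $x^c$ is
$$x^a\mapsto x^a\exp\big(s\,\omega(c,a)x^c\big),$$
which is rational over $\C(x^c)$. So Proposition~\ref{pr:flows} and Lemma~\ref{le:gen} apply again.

By Lemma~\ref{le:long}, it remains to show that the claim survives erasing a letter, say the $k$-th one. Let $M$ be the character lattice of the phase space before erasing, and let $M_0\subset M$ consist of the monomials not involving $t_k$. By \eqref{logconst}, $M_0$ with the restricted form is the lattice of the shorter word. If $M_0=M$, nothing changes. Otherwise $M=M_0\oplus\Z e$, and we choose $e$ so that $t=x^e$ contains a positive power of $t_k$. The spectral invariants are polynomial in $t_k$. Since $E_{i_k}(0)=1$, their values at $t=0$ are the spectral invariants of the shorter word. Proposition~\ref{pr:down} now gives the required system.

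An algebraically integrable system is algebraically closed in the function field, so it contains the spectral functions as well. This proves the first statement for $Y_\bi/H$ and $Y_\bi/H_2$.

The lattice $M_0$ of $Y_\bi/\hat H$ is the kernel of a homomorphism from the lattice of $Y_\bi/H$ to $\Z$. If this homomorphism is nonzero, apply Proposition~\ref{pr:down} once more. The $\hat H$-invariant spectral functions lie in $F\cap K_0\subset F_0$, so the first statement holds for $Y_\bi/\hat H$ too.

The second statement follows from Lemma~\ref{le:leaf}, and the last one from Proposition~\ref{pr:group}.
\end{proof}

\begin{corollary}\label{co:leaves}
On every symplectic leaf $\Sigma$ of $\hat G\Lambda$, the spectral invariants belong to a Poisson commutative field of rational functions of transcendence degree $\frac12\dim\Sigma$. On a dense open subset of $\Sigma$, this field is the pull-back of an algebraically integrable system under a finite unramified covering.
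\end{corollary}

\begin{proof}
The leaf lies in a double Bruhat cell $C=(B_+\dot uB_+\cap B_-\dot vB_-)\Lambda$. This cell is a smooth irreducible Poisson variety, and if $\bi$ is a shuffle of a barred reduced word of $u$ and an unbarred reduced word of $v$, then \eqref{lax} embeds $Y_\bi$ in $C$ as an open subset. These facts are proved in \cite{W} for the Kac-Moody group, whose cells differ from ours only in the Cartan factor.

A right-trivialised tangent vector to $C$ at $g$ can be written in two ways as $\rho=p_\pm-\Ad_gq_\pm$, with $p_\pm,q_\pm$ in the Lie algebra of $B_\pm$. Then $p_+-p_-=\Ad_g(q_+-q_-)$, and \eqref{bracket} gives
$$\pi(g)(p_+-p_-)\equiv2\rho\pmod{\h+\Ad_g\h}.$$
Left and right translations by $H$ are Poisson. So the sets $H\Sigma H$, for the leaves $\Sigma\subset C$, are open and partition $C$. As $C$ is connected, $C=H\Sigma H$.

The torus $Y_\bi$ is stable under these translations, so it meets $\Sigma$. The intersection is the complement of a proper analytic subset of $\Sigma$. Hence it is dense and connected, and is a leaf of $Y_\bi$. It is a finite unramified covering of a leaf of $Y_\bi/H_2$, to which Theorem~\ref{th:main} applies.
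\end{proof}

\section{Examples}

\subsection{The group $\widehat{PGL}(N)$ and dimers}\label{ss:pgl}

Let $G=PGL(N)$, let $\Lambda$ be a power of the cyclic permutation matrix, and put $\lambda=z^N$. Conjugation by a diagonal matrix of powers of $z$ turns our generators into those of \cite{FM}. If every node occurs in $\bi$, then $Y_\bi/\hat H$ is the cluster torus $\prod x_j=1$ of that paper. The normalised coefficients of the characteristic polynomial are identified there with the dimer Hamiltonians of the bipartite graph of the word. Suitable powers of them are spectral functions on $Y_\bi/\hat H$.

When these Hamiltonians and the Casimir functions are already complete, the system of Theorem~\ref{th:main} must be their algebraic closure, and we recover the system of \cite{FM,GK}. For the remaining words, whose graphs are not minimal, the theorem supplies the missing integrals.

\subsection{A cyclically irreducible word for $\widehat{Sp}(4)$}\label{ss:sp4}

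Let $G=Sp(4)$, with an antidiagonal symplectic form $\Omega$. Take the untwisted loop group, $\Lambda=1$ and $\bi=1212\bar1\bar2\bar1\bar2$. Both halves represent the longest element $w_0=-1$ of the finite Weyl group. Its conjugates in $\widehat W$ are the central symmetries about special vertices and have length at least four, so the word is cyclically irreducible. After a diagonal conjugation, $g$ is a constant matrix, generic in $Sp(4)$. So there are only two independent spectral invariants, $\Tr g$ and $\Tr g^2$.

The phase space $Y_\bi/H=Y_\bi/\hat H$ has dimension eight, and it is symplectic. Indeed, a Casimir monomial commutes with $h$, so its barred and unbarred parts each have weight zero. These parts are trivial, since by \eqref{logconst} the function $t_1/t_3$ does not commute with $t_2/t_4$, nor $t_5/t_7$ with $t_6/t_8$. Finally, no nontrivial $h^\gamma$ commutes with both $t_1t_5$ and $t_2t_6$. Thus two integrals are missing.

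To find them, pass to the word $\bar00\,\bi$. With $\lambda=z^4$ and matrix units $e_{jk}$, its loop is
$$\tilde g=(1+t\lambda^{-1}e_{14})(1+t'\lambda e_{41})\,g .$$
The coefficients of $\lambda^{-1}$ in $\Tr\tilde g$ and in $\frac12\Tr\tilde g^2$ are
$$t\,g_{41}\qquad\text{and}\qquad t\big((g^2)_{41}+tt'g_{11}g_{41}\big).$$
Both vanish when the two new letters are erased, but their ratio has a limit. The coefficients of $\lambda$ behave in the same way. So the system obtained by erasing these letters contains
$$\Tr g,\qquad\Tr g^2,\qquad\frac{(g^2)_{41}}{g_{41}},\qquad\frac{(g^2)_{14}}{g_{14}}.$$
To see that these are independent, write $g=aga_0$ in the form $g=a\,g_0\,a^{-1}$ with $g_0$ generic diagonal. The last two functions are the values of the nonconstant function $\Omega(w,g_0^2w)/\Omega(w,g_0w)$ on the first and the last column $w$ of $a^{-1}$, and these columns span a generic pair of lines. Hence the algebraic closure of the field generated by the four functions is an algebraically integrable system.

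\subsection{Poles of the additional integrals}\label{ss:poles}

In any untwisted type, the cell $u=v=w_0$ with $\Lambda=1$ is dense in a copy of $G$ with its standard bracket. If the rank of $G$ is at least two, the dimension of the phase space exceeds twice the rank, so additional integrals are needed. The next statement shows that they must have poles on $G$.

\begin{proposition}
A regular function on $G$ which Poisson commutes with all class functions is a class function.
\end{proposition}

\begin{proof}
Let $a\in T$ be generic, and let $\rho^\vee\in\ft$ be the half-sum of the positive coroots. Choose a class function $f$ with $\nabla f(a)=-\rho^\vee$. Parametrise the conjugacy class near $a$ by $e^yae^{-y}$, with $y$ in the sum of the root spaces. The Lax equation becomes
$$\dot y=R[\rho^\vee,y]+O(y^2).$$
The eigenvalues of its linear part are the absolute values of the heights of the roots, so they are positive. Hence all nearby points of the class tend to $a$ as the time tends to $-\infty$. A regular function commuting with $f$ is therefore constant on the class near $a$, and so on the whole class. These classes are dense in $G$.
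\end{proof}

In the example of sect.~\ref{ss:sp4}, the denominators $g_{41}$ and $g_{14}$ do not vanish on the cell. Our construction gives no such control of the poles in general.

\appendix
\section*{Appendix. Rational flows and algebraic groups}
\addcontentsline{toc}{section}{Appendix. Rational flows and algebraic groups}

Here we prove Proposition~\ref{pr:group}. Let $k$ be an algebraically closed field of characteristic zero. Let $L$ be a finitely generated extension of $k$, equipped with commuting derivations whose field of constants is $k$. We use two facts from differential algebra.
\begin{enumerate}
\item A differential field lying between $L$ and an extension of $L$ generated by constants is itself generated over $L$ by constants \cite[Ch.~II, \S1]{Kol}.
\item Let the derivations act diagonally on the fraction field of $L\otimes_kL$. Suppose that this field is generated by $L\otimes1$ and its constants, that is, $L/k$ is strongly normal. Then $L$ is the function field of a principal homogeneous space of a connected algebraic group over $k$, whose action commutes with the derivations \cite{BB}, \cite[Ch.~VI]{Kol}.
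\end{enumerate}

Take for $k$ an algebraic closure of $F$, and put $L=K\otimes_Fk$. Since $F$ is algebraically closed in $K$, this is a field, namely the function field of the generic level set. By completeness, there are elements of $F$ whose Hamiltonian derivations $\xi_1,\ldots,\xi_d$ form a basis of the derivations of $L$ over $k$. They commute, and their field of constants is $k$.

Put $\varphi=\exp\sum s_j\xi_j$, and consider the map
$$L\otimes_kL\to L((s_1))\cdots((s_d)),\qquad x\otimes y\mapsto x\,\varphi(y).$$
It commutes with the $\xi_j$. It is injective, being the Taylor expansion along the diagonal on the square of an irreducible variety. Applying the rationality of the $d$ flows one after another, we see that its image lies in the field generated by $L$ and the constants $k((s_1))\cdots((s_d))$.

By the two facts above, $L$ is the function field of a connected algebraic group over $k$, and the $\xi_j$ are invariant vector fields on it. They commute and form a basis of its Lie algebra, so the group is commutative. The Hamiltonian derivation of any other element of $F$ commutes with the $\xi_j$. It is therefore their linear combination with coefficients in $k$, and is invariant as well. \qed

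\end{document}
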